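# Black hole initial data with arbitrary decay: a short proof without correctors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Szeftel and Touati constructed arbitrarily fast decaying vacuum perturbations of any asymptotically flat initial data set on the exterior of a ball that is analytic near the boundary. They use a conformal ansatz together with a corrector from a space of dimension $4q^2$. We give a short proof of their theorem. The proof also shows that analyticity is unnecessary and that the corrector can be taken to be zero. We impose no boundary condition. The linearized conformal operator is then surjective at every non-integer decay rate, and one application of the implicit function theorem finishes the construction.

## 1. Introduction

Let $\Sigma=\{x\in\mathbb R^3: r=|x|\ge r_0\}$, where $r_0>0$. Write $e$ and $\Delta$ for the Euclidean metric and Laplacian. Smooth on $\Sigma$ means smooth up to the boundary. With $\pi=k-(\operatorname{tr}_gk)g$, the vacuum constraint equations are
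$$
\mathcal H(g,\pi):=R(g)+\tfrac12(\operatorname{tr}_g\pi)^2-|\pi|_g^2=0,\qquad \operatorname{div}_g\pi=0. \tag{1}
$$
Put $L_gX=\mathcal L_Xg-(\operatorname{div}_gX)g$. We use the weighted Sobolev spaces with norms
$$
\|w\|_{H^k_\beta}^2=\sum_{|\alpha|\le k}\int \big|r^{|\alpha|-\beta}\partial^\alpha w\big|^2\,\frac{dx}{r^3},
$$
taken componentwise for tensors. The domain is $\Sigma$ unless stated otherwise. These norms are equivalent to those of [FST].

### The known result

**Theorem A** (Fang–Szeftel–Touati [FST, §3.1]). *Fix an integer $q\ge1$ and $0<\delta<1$. Let $(\bar g,\bar\pi)$ be a smooth solution of (1) on $\Sigma$ with*
$$\partial^\alpha(\bar g-e)=O(r^{-1-|\alpha|}),\qquad \partial^\alpha\bar\pi=O(r^{-2-|\alpha|})\qquad\text{for all }\alpha,$$
*and assume that it is analytic on $\{r_0\le r<r_1\}$ for some $r_1>r_0$. There are $\varepsilon_0,C>0$ and a $4q^2$-dimensional space $\mathcal V$ of pairs of smooth symmetric 2-tensors, compactly supported in $\{r_0<r<r_1\}$, with the following property. Whenever*
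$$\|\check g\|_{H^2_{-q-\delta}}+\|\check\pi\|_{H^1_{-q-\delta-1}}\le\varepsilon\le\varepsilon_0,$$
*there is a solution of (1) of the form*
$$g=u^4(\bar g+\check g+\breve g),\qquad \pi=u^2\big(\bar\pi+\check\pi+\breve\pi+L_{\bar g+\check g+\breve g}X\big),$$
*where $(\breve g,\breve\pi)\in\mathcal V$ and*
$$\|u-1\|_{H^2_{-q-\delta}}+\|X\|_{H^2_{-q-\delta}}\le C\varepsilon,\qquad \|\breve g\|_{W^{2,\infty}}+\|\breve\pi\|_{W^{1,\infty}}\le C\varepsilon .$$

For the fixed $q$ and $\delta$, the objects $\varepsilon_0$, $C$ and $\mathcal V$ depend only on the background. The wording in [FST] does not display the dependence of $C$ on the decay rate. Section 4.2 shows that this dependence is unavoidable.

The only proof of Theorem A that I know is the original one. Later constructions of rapidly decaying data treat different problems. Chen and Klainerman [CK] construct exterior solutions from four free scalars, and Nützi [N] works on $\mathbb R^3$ near Minkowski data. Surjectivity of the full linearized constraint map is known for decay slower than $r^{-1}$, by work of Bartnik [B2] and, in the presence of a boundary, of McCormick [Mc] and An [An].

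### What is new

We prove the following stronger statement.

**Theorem 1.** *Let $(\bar g,\bar\pi)$ be a smooth solution of (1) on $\Sigma$ such that, as $r\to\infty$,*
$$
\partial^\alpha(\bar g-e)=o(r^{-|\alpha|})\quad(|\alpha|\le2),\qquad \partial^\alpha\bar\pi=o(r^{-1-|\alpha|})\quad(|\alpha|\le1). \tag{2}
$$
*Let $s>0$ be a non-integer. There are $\varepsilon_0,C>0$, depending only on $(\Sigma,\bar g,\bar\pi)$ and $s$, with the following property. For every pair $(h,p)$ of symmetric 2-tensors with*
$$\|(h,p)\|:=\|h\|_{H^2_{-s}}+\|p\|_{H^1_{-s-1}}\le\varepsilon_0,$$
*there are a function $u>0$ and a vector field $X$ such that*
$$
g=u^4(\bar g+h),\qquad \pi=u^2\big(\bar\pi+p+L_{\bar g+h}X\big) \tag{3}
$$
*solves (1), and*
$$
\|u-1\|_{H^2_{-s}}+\|X\|_{H^2_{-s}}\le C\|(h,p)\|. \tag{4}
$$
*The pair $(u-1,X)$ depends smoothly on the seed $(h,p)$. It vanishes if $(\bar g+h,\bar\pi+p)$ already solves (1).*

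**Theorem 1 implies Theorem A.** Take $s=q+\delta$, $(h,p)=(\check g,\check\pi)$ and $(\breve g,\breve\pi)=(0,0)$. For $\mathcal V$ take any $4q^2$-dimensional space of smooth pairs compactly supported in $\{r_0<r<r_1\}$. ∎

In Theorem 1 the conformal class of $g$ is exactly the prescribed one. Its last assertion shows that the construction reaches every solution sufficiently close to $(\bar g,\bar\pi)$ in the seed norm.

### Why the proof is short

On $\mathbb R^3$, solving $\Delta w=f$ with $w$ decaying like $r^{-q-\delta}$ requires $q^2$ moments of $f$ to vanish. On $\Sigma$ there is no such condition. The slowly decaying multipoles $r^{-\ell-1}Y_\ell$ with $\ell<q$ are smooth harmonic functions there, so they can be subtracted. A boundary condition forbids this subtraction and brings back $q^2$ obstructions for each of the four components of $(u,X)$.

The authors of [FST] observe that the problem prescribes no boundary condition, and they use this freedom to design one. Their proof then needs:

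- Fredholm and duality theory for the boundary value problem;
- an iterative construction of the boundary operator;
- a description of the cokernel by perturbed harmonic polynomials;
- boundary analyticity of Killing initial data;
- two nested fixed point arguments.

We use the same freedom to impose no boundary condition, and none of these steps is needed. Our solutions need not satisfy the auxiliary boundary condition of [FST], which is not part of Theorem A.

The ingredients are classical. The ansatz (3) is due to Corvino and Schoen [CS]. Step 1 below is the usual computation of exceptional weights [LM, B1]. Deducing solvability from unique continuation for the adjoint goes back to Malgrange [Ma]. A related idea appears in Hintz's gluing theorem [H], where a cokernel is removed by allowing the constraints to fail inside a black hole. The contribution here is that, without a boundary condition, the four conformal unknowns alone suffice at every non-integer decay rate.

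### Results used without proof

We use the Sobolev and Rellich embeddings, interior elliptic regularity, the Riesz theory of compact operators, the implicit function theorem, and the following two facts.

**(D) The Dirichlet problem** [GT, Theorem 9.15 and Lemma 9.17]. Let $A$ be a bounded smooth domain, and let $(a^{ij})$ be smooth, real, symmetric and positive definite on $\bar A$. Then $a^{ij}\partial_i\partial_j:H^2(A)\cap H^1_0(A)\to L^2(A)$ is an isomorphism. Here $H^1_0(A)$ is the usual space of functions with zero trace.

**(UC) Unique continuation** [Ar, including Remark 3 for systems]. Let $(a^{ij})$ be smooth, real, symmetric and positive definite on a connected open set $\Omega\subset\mathbb R^3$. Let $W\in C^\infty(\Omega;\mathbb R^n)$ satisfy
$$|a^{ij}\partial_i\partial_jW|\le M(|W|+|\partial W|)$$
with $M$ locally bounded. If $W$ vanishes on a nonempty open set, then $W\equiv0$.

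The proof in [FST] also relies on unique continuation, in a version for Cauchy data on the boundary.

Finally, we use a standard description of the weighted spaces. Put $y=\log r$ and $\omega=x/r$. Then $r^{-3}dx=dy\,d\omega$, and the vector fields $r\partial_i$ form a frame invariant under translation in $y$. Hence $w\mapsto r^{-\beta}w$ identifies $H^k_\beta(\mathbb R^3\setminus\{0\})$ with the ordinary Sobolev space $H^k(\mathbb R\times S^2)$. In the same way it identifies $H^k_\beta(\Sigma)$ with $H^k$ of a half-cylinder.

## 2. The linear problem

**Proposition 2.** *Let $P=a^{ij}\partial_i\partial_j+b^i\partial_i+c$ act on $\mathbb R^n$-valued functions on $\Sigma$ and have smooth coefficients. Here the $a^{ij}$ are real scalars forming a symmetric positive definite matrix, and $b^i,c$ are $n\times n$ matrices. Assume that*
$$
|a^{ij}-\delta^{ij}|+r|b^i|+r^2|c|\to0\qquad\text{as }r\to\infty. \tag{5}
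$$
*Then $P:H^2_{-s}(\Sigma)\to H^0_{-s-2}(\Sigma)$ is surjective for every $s\notin\mathbb Z$.*

*Proof.* **Step 1: solving near infinity.** On the cylinder,
$$r^{s+2}\,\Delta\, r^{-s}=(\partial_y-s)^2+(\partial_y-s)+\Delta_{S^2}.$$
Let $Y_\ell$ be a spherical harmonic of degree $\ell$. On $e^{i\xi y}Y_\ell(\omega)$ this operator acts as multiplication by
$$(i\xi-s-\ell)(i\xi-s+\ell+1).$$
Since $s\notin\mathbb Z$, the modulus of each factor is comparable to $1+|\xi|+\ell$, uniformly in $\xi\in\mathbb R$ and $\ell\ge0$. By Plancherel's theorem,
$$\Delta:H^2_{-s}(\mathbb R^3\setminus\{0\})\to H^0_{-s-2}(\mathbb R^3\setminus\{0\})$$
is an isomorphism.

By (5), the norm of $\mathbf 1_{\{r>R\}}(P-\Delta)$ between these spaces tends to $0$ as $R\to\infty$. Fix $R>r_0$ so large that
$$P_R=\Delta+\mathbf 1_{\{r>R\}}(P-\Delta)$$
is also an isomorphism. Given $f\in H^0_{-s-2}(\Sigma)$, extend it by zero, apply $P_R^{-1}$, and restrict to $\Sigma$. This defines a bounded operator $G:H^0_{-s-2}(\Sigma)\to H^2_{-s}(\Sigma)$ such that
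$$Tf:=f-PGf\quad\text{vanishes for }r>R.$$

**Step 2: the range is closed.** Let $A=\{r_0<r<3R\}$, and let $S:L^2(A)\to H^2(A)$ be the inverse given by (D), applied to each component. Choose a smooth function $\chi$ equal to $1$ for $r\le R$ and to $0$ for $r\ge2R$. For $w\in H^2(A)$,
$$P(\chi w)=\chi\,a^{ij}\partial_i\partial_jw+Bw,$$
where $B$ is a first-order operator whose coefficients are smooth and vanish for $r\ge 2R$. By Rellich's theorem, $B:H^2(A)\to H^0_{-s-2}(\Sigma)$ is compact.

Take $w=STf$. Since $\chi Tf=Tf$, we get
$$P(Gf+\chi STf)=f+BSTf.$$
Thus the range of $P$ contains the range of $I+BST$. The latter is closed and of finite codimension, because $BST$ is compact. Hence the range of $P$ is closed.

**Step 3: the range is dense.** A continuous linear functional on $H^0_{-s-2}(\Sigma)$ has the form $f\mapsto\int_\Sigma W\cdot f\,dx$, where $W$ is square integrable on bounded subsets of $\Sigma$. Suppose it vanishes on the range of $P$.

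Extend the coefficients of $P$ smoothly to $\Omega=\{r>r_0'\}$, with $0<r_0'<r_0$ chosen so that $(a^{ij})$ remains positive definite. Extend $W$ by zero to $\Omega$. For every $\phi\in C_c^\infty(\Omega;\mathbb R^n)$, the restriction $\phi|_\Sigma$ lies in the domain of $P$, *because no boundary condition is imposed*. Therefore
$$\int_\Omega W\cdot P\phi\,dx=\int_\Sigma W\cdot P(\phi|_\Sigma)\,dx=0.$$
So $P^*W=0$ on $\Omega$ in the sense of distributions.

The formal adjoint $P^*$ has smooth coefficients and principal part $a^{ij}\partial_i\partial_j$. Hence $W$ is smooth by interior regularity, and it satisfies the inequality in (UC). It vanishes on $\{r_0'<r<r_0\}$, and $\Omega$ is connected. Thus $W\equiv0$.

The range of $P$ is closed and dense, so $P$ is surjective. ∎

## 3. Proof of Theorem 1

Write $Z_j=H^{2-j}_{-s-j}(\Sigma)$ for $j=0,1,2$, with any number of components. Put $u=1+v$ and
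$$z=\big(h,p,(v,X)\big)\in Z_0\times Z_1\times Z_0.$$
With $(g,\pi)$ given by (3), define
$$F(z)=\Big(-\tfrac18\mathcal H(g,\pi),\ \ \bar g^{ij}(\operatorname{div}_g\pi)_j\Big).$$
Then $F(0)=0$, and we must solve $F(z)=0$ for $(v,X)$.

**Step 1: $F$ is a smooth map into $Z_2$ near $z=0$.** On the three-dimensional half-cylinder, $H^2\subset L^\infty$ and $H^1\subset L^4$. So multiplication is bounded $H^2\times H^k\to H^k$ for $k\le2$, and $H^1\times H^1\to L^2$. Since $s>0$, we obtain bounded maps
$$
Z_0\hookrightarrow L^\infty,\qquad Z_i\times Z_j\to Z_{i+j}\quad(i+j\le2),\qquad \partial:Z_j\to Z_{j+1}\quad(j\le1). \tag{6}
$$
In particular, for small $z$ we have $u>0$, and both $\gamma:=\bar g+h$ and $g$ are Riemannian.

Say that a $z$-dependent function $Q(z)$ on $\Sigma$ has *type $j$* if:

- $\partial^\alpha Q(0)=O(r^{-j-|\alpha|})$ on $\Sigma$ for $|\alpha|\le2-j$;
- $z\mapsto Q(z)-Q(0)$ is a smooth map into $Z_j$ near $z=0$.

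By (6) and the Leibniz rule, types add under multiplication and differentiation raises the type by one, as long as the resulting type is at most $2$.

The components of $u$, $X$, $\gamma$ and $g$ have type $0$. So do those of $\gamma^{-1}$ and $g^{-1}$, because
$$(\bar g+\kappa)^{-1}-\bar g^{-1}=\sum_{n\ge1}(-\bar g^{-1}\kappa)^n\,\bar g^{-1}$$
is a convergent power series in the Banach algebra $Z_0$ for small $\kappa$. It follows that
$$L_\gamma X=\mathcal L_X\gamma-\tfrac12(\operatorname{tr}_\gamma\mathcal L_X\gamma)\gamma$$
has type $1$. So do $\pi$ and the Christoffel symbols $\Gamma$ of $g$.

Each term of $F$ is a factor of type $0$ times a component of $\partial\Gamma$, $\Gamma\Gamma$, $\pi\pi$, $\partial\pi$ or $\Gamma\pi$. Hence $F$ has type $2$. Since $F(0)=0$, it is a smooth map into $Z_2$.

**Step 2: the derivative in $(v,X)$ is surjective.** Set $h=p=0$ and $\hat\pi=\bar\pi+L_{\bar g}X$. Let $D$ be the connection of $\bar g$, and use $\bar g$ for traces and for moving indices. The conformal change formulas give
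$$
\begin{aligned}
\mathcal H(u^4\bar g,u^2\hat\pi)&=u^{-4}\big[\mathcal H(\bar g,\hat\pi)-8u^{-1}D^jD_ju\big],\\
\big(\operatorname{div}_{u^4\bar g}(u^2\hat\pi)\big)_i&=u^{-2}\big[D^j\hat\pi_{ij}+4u^{-1}\hat\pi_{ij}D^ju-2u^{-1}(\operatorname{tr}\hat\pi)D_iu\big].
\end{aligned}
$$
Both brackets vanish at $(v,X)=0$. We also have $\operatorname{tr}L_{\bar g}X=-D_jX^j$ and
$$D^j(L_{\bar g}X)_{ij}=D^jD_jX_i+D^jD_iX_j-D_iD^jX_j=D^jD_jX_i+\operatorname{Ric}_{ij}X^j.$$
Therefore $P:=\partial_{(v,X)}F(0)$ is given by
$$
P(v,X)=\begin{pmatrix}
D^jD_jv+\frac12\bar\pi^{ij}D_iX_j-\frac18(\operatorname{tr}\bar\pi)D_jX^j\\[3pt]
D^jD_jX^i+\operatorname{Ric}^i{}_jX^j+4\bar\pi^{ij}D_jv-2(\operatorname{tr}\bar\pi)D^iv
\end{pmatrix}.
$$
In coordinates, its principal part is $\bar g^{ij}\partial_i\partial_j$ on each of the four components. By (2), its first-order coefficients are $o(r^{-1})$ and its zeroth-order coefficients are $o(r^{-2})$. Proposition 2 shows that $P:Z_0\to Z_2$ is surjective.

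**Step 3: conclusion.** Let $E$ be the orthogonal complement of $\ker P$ in the Hilbert space $Z_0$. Then $P:E\to Z_2$ is an isomorphism. Apply the implicit function theorem to $F$ on $(Z_0\times Z_1)\times E$. For each small seed $(h,p)$, it gives a unique small $(v,X)\in E$ with $F=0$, depending smoothly on the seed.

If $(\bar g+h,\bar\pi+p)$ already solves (1), uniqueness gives $(v,X)=0$. This applies in particular to the zero seed. The derivative of the solution map is bounded on a small ball $\|(h,p)\|\le\varepsilon_0$, so the mean value inequality gives (4). ∎

This completes the proofs of Theorem 1 and Theorem A.

## 4. Two complements

### 4.1. Kerr data

Theorem 1 applies to every smooth spacelike slice $\{r\ge r_0\}$ of Kerr that satisfies (2), for $m>0$ and $|a|\le m$. This includes the slice used in [FST, §3.2], so their application to Kerr follows with zero corrector.

For completeness, here is such a slice. In Boyer–Lindquist coordinates $(t,r,\theta,\phi)$, put $\Delta_K=r^2-2mr+a^2$. Take a smooth function $0\le\zeta(r)\le1$ equal to $1$ for $r\le3m$ and to $0$ for $r\ge4m$. Define
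$$d\tau=dt+\zeta\,\frac{2mr}{\Delta_K}\,dr,\qquad d\varphi=d\phi+\zeta\,\frac{a}{\Delta_K}\,dr.$$
For $r\le3m$ these are ingoing Kerr coordinates, in which the metric is smooth for $r>0$. Since $\Delta_K>0$ wherever $\zeta\ne1$,
$$
(r^2+a^2\cos^2\theta)\,|d\tau|^2=a^2\sin^2\theta-\frac{(r^2+a^2)^2-\zeta^2(2mr)^2}{\Delta_K}\le-r^2-2mr<0.
$$
So $\{\tau=0,\ r\ge r_0\}$ is spacelike for every $r_0>0$. For $r\ge4m$ it is a Boyer–Lindquist slice, which satisfies (2).

The resulting data obey $|g-\bar g|+r|\pi-\bar\pi|\lesssim\|(h,p)\|\,r^{-s}$ in the weighted Sobolev sense, and the bound on $g-\bar g$ also holds pointwise. The $\bar g$-tracefree part of $g-\bar g$ is exactly $u^4$ times that of $h$. Thus the tracefree tail of the seed survives in the solution.

### 4.2. The constant must depend on the decay rate

We show that $C$ in Theorem A cannot be independent of $\delta$, even when correctors are allowed. Take $(\bar g,\bar\pi)=(e,0)$, $r_0=1$, $r_1=2$ and $q=1$. Put $\eta=1-\delta$, so that $s=2-\eta$. The constants implicit in $\lesssim$ and $\gtrsim$ below are absolute.

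The seed $(0,\lambda r^{-3}e)$ has norm $\lesssim\lambda\eta^{-1/2}$. Let $X_\lambda$ be a vector field as in Theorem A. Along a sequence $\lambda\to0^+$, the fields $X_\lambda/\lambda$ converge weakly to some $X$ with
$$\|X\|_{H^2_{-s}}\lesssim C\eta^{-1/2}.$$
Count the corrector as part of the seed. Then $F(z_\lambda)=0$ with $z_\lambda=O(\lambda)$, so $F'(0)z_\lambda=O(\lambda^2)$. On $\{r>2\}$ the corrector vanishes, and in the limit the vector component gives $\Delta X=-\nabla r^{-3}$.

Thus $\operatorname{div}X+r^{-3}$ is harmonic on $\{r>2\}$. Its spherical mean has the form $c_0+c_1/r$ and lies in $H^0_{-s-1}$, so the mean is zero. The flux of $X$ through the sphere of radius $r$ is therefore $4\pi(c_2-\log r)$ for some constant $c_2$. By the Cauchy–Schwarz inequality,
$$
\|X\|_{H^0_{-s}}^2\ge4\pi\int_{\log2}^\infty e^{-2\eta y}(c_2-y)^2\,dy\ge4\pi\,2^{-2\eta}(2\eta)^{-3}.
$$
Comparing the two bounds gives $C\gtrsim(1-\delta)^{-1}$.
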